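\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{Atomic summands of Eilenberg-Mac\,Lane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Priddy asked whether $K(\Z/2,n)$, and the $p-1$ summands of $\Sigma K(\Z/p,n)$, are stably atomic for $n\geqslant 2$. We prove that they are. This follows from a general theorem about the Steenrod algebra $A$: if $K$ and $L$ are finitely generated unstable algebras and $L$ is a reduced connected Hopf algebra, then every $A$-linear map $K\to L$ is a unique linear combination of maps of algebras. The theorem extends that of Adams, Gunawardena and Miller, and Lannes' linearization principle, from elementary abelian groups to Eilenberg-Mac\,Lane spaces of all dimensions. It shows that $K(\Z/p,n)$ is determined by its cohomology as an $A$-module. It also gives the complete stable splitting of $K(\pi,n)$ for every finitely generated abelian group $\pi$ when $n\geqslant 4$, and for $\pi$ without elements of order $p^2$ when $n=2$ or $3$. Finally, we show that $MSU$ has infinitely many inequivalent cores at the prime $2$, contrary to a conjecture of Baker and May.
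\end{abstract}

\maketitle

\section*{Introduction}

A self-map of $K(\Z/2,n)$ is either null or an equivalence. After suspension there is no evident reason for anything of the kind to remain true. A stable map need not respect cup products, and the cohomology of $K(\Z/2,n)$, which has one generator as an algebra over the Steenrod algebra $A$, has infinitely many as a module. Priddy asked whether the suspension spectrum is nevertheless atomic. Baker and May record this question and its odd primary form as open for $n\geqslant 2$ in \cite[6.9(iii)]{BM}, and we know of no solution in the literature. They also pose the general problem of deciding which summands in the familiar stable splittings are atomic.

The case $n=1$ is well understood. Adams, Gunawardena and Miller \cite{AGM} proved that the $A$-linear maps between the cohomologies of elementary abelian $p$-groups have the group homomorphisms as a basis. Lannes' linearization principle \cite{Lannes, Schwartz} allows any unstable algebra as the source. Harris and Kuhn \cite{HK} showed that the stable summands of $B\pi$, for a finite abelian $p$-group $\pi$, are governed by the modular representations of the multiplicative monoid $\End(\pi)$.

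We prove theorems of the same form for $n\geqslant 2$. The central one says that $A$-linear maps into the cohomology of $K(\pi,n)$, or into any reduced finitely generated unstable Hopf algebra, are linear combinations of ring maps. For example, the only $A$-linear endomorphisms of $\tilde H^*(K(\Z/2,n);\F_2)$ are zero and the identity.

We use Lannes' theorem, but we cannot imitate its proof, which rests on a compatibility with tensor products that fails for $n=2$. Instead we follow Henn, Lannes and Schwartz \cite{HLS} in regarding an unstable algebra as a set valued functor on vector spaces. An $A$-linear map then becomes a natural family of $\F_p$-valued measures on finite sets, and the problem is to bound the sizes of their supports. The bound comes from a count modulo $p$ of the orbits of a large cyclic group, in the tradition of Smith theory. That count, Proposition \ref{prop:diag}, is the main new step.

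The last section is independent of the others. It disproves the conjecture of \cite[\S7]{BM} that Pengelley's spectrum $BoP$ is the only core of $MSU$.

\section{Definitions and statements of results}

Fix a prime $p$. Homology and cohomology have coefficients in $\F_p$ and are unreduced for spaces. Maps of $A$-modules preserve degree. We write $\Alg(K,L)$ for the set of maps of unstable algebras, and we call its elements algebra maps. For a finite dimensional $\F_p$-vector space $V$, let $H(V)$ be the cohomology of the classifying space of the dual of $V$. Thus $H$ is covariant, $H^1(V)=V$, and $H(V\oplus W)=H(V)\otimes H(W)$.

Until Section \ref{sec:MSU}, spectra are bounded below and completed at $p$. A non-trivial spectrum is \emph{atomic} if each self-map that is an isomorphism on its lowest non-zero homotopy group is an equivalence. The definition in \cite{BM} also asks for a single bottom cell. We drop that requirement, as is suggested in \cite[1.2(iii)]{BM}, but we verify it for the spectra in Priddy's question.

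\begin{defn} Let $L$ be an unstable algebra.
\begin{enumerate}
\item[(i)] $L$ is \emph{finitely generated} if finitely many elements generate it under sums, products and Steenrod operations. It is then finite in each degree.
\item[(ii)] $L$ is \emph{reduced} if each non-zero element has non-zero image under some algebra map $L\to H(V)$.
\item[(iii)] $L$ is an \emph{unstable Hopf algebra} if it is connected and is given a coassociative and counital algebra map $\psi\colon L\to L\otimes L$.
\end{enumerate}
\end{defn}

When $p=2$, being reduced is the same as having no non-zero nilpotent elements \cite{Schwartz}. The coproduct in (iii) need not be cocommutative. We prove the following result in Sections \ref{sec:poly}--\ref{sec:main}.

\begin{thm}[The linearization theorem]\label{thm:main}
Let $L$ be a reduced, finitely generated unstable Hopf algebra. For every finitely generated unstable algebra $K$, the finite set $\Alg(K,L)$ is a basis of the vector space $\Hom_A(K,L)$.
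\end{thm}

\begin{rems}\label{rems:sharp} The examples in these remarks are at the prime $2$.
\begin{enumerate}
\item[(i)] An arbitrary $K$ is the union of its finitely generated subalgebras $K'$, so that $\Hom_A(K,L)=\lim \F_p[\Alg(K',L)]$.
\item[(ii)] None of the three hypotheses on $L$ can be omitted. Sending $1$ to $0$ and $t^j$ to the $j$th Newton polynomial in the Stiefel-Whitney classes defines $A$-linear maps from $H^*(\mathbb{R}P^\infty)=\F_2[t]$ to $H^*(BO)$ and to $H^*(BO(2))$. Their images do not lie in $\F_2[w_1]$, so they are not sums of algebra maps. The first target fails only to be finitely generated and the second fails only to be a Hopf algebra. The target $H^*(S^3)$ fails only to be reduced, and the projection of $H^*(S^1\times S^2)$ on its top class is not a sum of algebra maps.
\item[(iii)] For $L=H(V)$, the theorem holds because $\Hom_A(-,L)$ preserves tensor products. Let $\sF_n$ be the free unstable module on a class of degree $n$. For $L=H^*(K(\Z/2,2))$ we have $\Hom_A(\sF_1,L)=0$, although symmetrization is a non-zero map $\sF_1\otimes\sF_1\to\sF_2\subset L$.
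\end{enumerate}
\end{rems}

The next result is essentially classical. We give a proof in Section \ref{sec:EM}.

\begin{prop}\label{prop:EM}
Let $X$ be a finite product of spaces $K(\pi,n)$, where either $n\geqslant 2$ and $\pi$ is finitely generated, or $n=1$ and $\pi=\Z/p$. Then $H^*(X)$ is a reduced, finitely generated unstable Hopf algebra.
\end{prop}

The idempotents of $\Z_p[\F_p^\times]$ give the usual splitting
$$\Sigma^\infty K(\Z/p,n)\simeq X_1(n)\vee\cdots\vee X_{p-1}(n),$$
where $\lambda\in\F_p$ acts on $H^*(X_i(n))$ as multiplication by $\lambda^i$. For $p=2$ there is just one summand. We can now answer Priddy's question.

\begin{thm}\label{thm:Priddy}
For every $n\geqslant 1$ and $1\leqslant i\leqslant p-1$, each $A$-linear endomorphism of $H^*(X_i(n))$ is a scalar. The spectrum $X_i(n)$ is atomic and has a single bottom cell. In particular, $\Sigma^\infty K(\Z/2,n)$ is atomic.
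\end{thm}
\begin{proof}
An algebra endomorphism of $H^*(K(\Z/p,n))$ is determined by its value $\lambda\iota$ on the fundamental class, so it acts on $H^*(X_i(n))$ as the scalar $\lambda^i$. Extend a given endomorphism of $H^*(X_i(n))$ by zero on the other summands. By Theorem \ref{thm:main} it is a linear combination of algebra maps, hence a scalar. If it comes from a self-map that is an isomorphism on the lowest homotopy group, then the scalar is non-zero and the self-map is an equivalence.

The cohomology of $X_i(n)$ is spanned by the non-empty products of classes $\theta\iota$, $\theta\in A$, whose length is congruent to $i$ modulo $p-1$. Its lowest non-zero group is therefore spanned by $\iota^i$ if $n$ is even and by $\iota(\beta\iota)^{i-1}$ if $n$ is odd.
\end{proof}

\begin{rem}
The spectrum $\Sigma^\infty K(\Z/2,n)$ is never minimal atomic. The product of the one dimensional generators defines a map $(\mathbb{R}P^3)^n\to K(\Z/2,n)$ that pulls $\iota^3$ back to the top class of a parallelizable manifold. The stable mod $2$ Hurewicz homomorphism is thus non-zero in degree $3n$, and \cite[1.3]{BM} applies. We leave open which $X_i(n)$ are minimal atomic when $p$ is odd and $n\geqslant 2$.
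\end{rem}

Theorem \ref{thm:main} also lets us recover cup products from Steenrod operations.

\begin{cor}
Let $L$ and $L'$ be reduced, finitely generated unstable Hopf algebras. If $L$ is a retract of $L'$ as an $A$-module, then it is a retract as an unstable algebra. If they are isomorphic as $A$-modules, then they are isomorphic as unstable algebras.
\end{cor}
\begin{proof}
Expand the inclusion and the retraction in terms of algebra maps. This writes $\id_L$ as a linear combination of composites $L\to L'\to L$ of algebra maps. By linear independence, one of the composites is $\id_L$. The second statement follows by counting dimensions.
\end{proof}

\begin{cor}
If $Y$ is a space whose cohomology is isomorphic as an $A$-module to that of $K(\Z/p,n)$, then there is a map $Y\to K(\Z/p,n)$ that induces an isomorphism on mod $p$ cohomology.
\end{cor}
\begin{proof}
Let $L=H^*(K(\Z/p,n))$ and let $a\in H^n(Y)$ correspond to $\iota$. If $K'\subset H^*(Y)$ is finitely generated and contains $a$, then Theorem \ref{thm:main} shows that the finite set of algebra maps $K'\to L$ that are non-zero on $a$ is non-empty. The inverse limit of these sets is non-empty, so there is an algebra map $\phi\colon H^*(Y)\to L$ with $\phi(a)\neq 0$. Let $g\colon Y\to K(\Z/p,n)$ classify $a$. Then $\phi\circ g^*$ is an automorphism of $L$. Hence $g^*$ is injective, and it is bijective by dimensions.
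\end{proof}

For a finitely generated abelian group $\pi$, let ${}_p\pi$ be the kernel of multiplication by $p$. Let $M(\pi)$ be the image of $\End(\pi)$ in $\End(\pi/p)\times\End({}_p\pi)$, regarded as a finite monoid under composition. We prove the following result in Section \ref{sec:split}.

\begin{thm}[The splitting theorem]\label{thm:split}
Let $\pi$ be a finitely generated abelian group and let $n\geqslant 2$. If $n\leqslant 3$, assume that $\pi$ has no element of order $p^2$.
\begin{enumerate}
\item[(i)] The ring of endomorphisms of $H_*(K(\pi,n))$ that are induced by self-maps of $\Sigma^\infty K(\pi,n)_+$ is the monoid algebra $\F_p[M(\pi)]$.
\item[(ii)] $\Sigma^\infty K(\pi,n)_+$ is a finite wedge of atomic spectra. Their homotopy types correspond bijectively to the isomorphism classes of simple $\F_p[M(\pi)]$-modules $S$, and the type corresponding to $S$ occurs $\dim_{\End(S)}S$ times.
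\end{enumerate}
\end{thm}

Thus the pattern of the splitting does not depend on $n$. For $\pi=(\Z/p)^r$ or $\Z^r$, the monoid consists of all $r\times r$ matrices over $\F_p$, and the pattern is the one found for $B(\Z/p)^r$ in \cite{HK}. We expect that the restriction for $n\leqslant 3$ is unnecessary, but our proof does not remove it.

Our last result concerns cores, whose definition is recalled in Section \ref{sec:MSU}.

\begin{thm}\label{thm:MSU}
At the prime $2$, there are infinitely many pairwise inequivalent spectra that are cores of $MSU$.
\end{thm}

\section{Two lemmas on polynomial functors}\label{sec:poly}

Our functors are covariant and are defined on finite dimensional $\F_p$-vector spaces. For a linear map $\alpha$, we often abbreviate $F(\alpha)(x)$ to $\alpha x$. Given a decomposition $W=\bigoplus W_t$, let $\kappa_t$ be the endomorphism that is zero on $W_t$ and the identity on the other summands. The $\kappa_t$ are commuting idempotents.

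\begin{defn}
A functor $F$ with values in groups has \emph{degree at most $d$} if, for every decomposition $W=W_0\oplus\cdots\oplus W_d$, the only $x\in F(W)$ such that $\kappa_tx=1$ for all $t$ is $x=1$.
\end{defn}

For a functor $D$ with values in vector spaces, this says that $\prod_t(1-D(\kappa_t))=0$, which is the definition of Eilenberg and Mac\,Lane \cite{EM}. Among such functors, those of degree at most $d$ are closed under subfunctors, quotients and extensions, and bounds on degrees add under tensor products.

\begin{lem}\label{lem:group}
Let $N$ be a group valued functor of degree at most $d$ and let $I$ be the augmentation ideal of $\F_p[N]$. Then $\F_p[N]/I^{m+1}$ has degree at most $dm$.
\end{lem}
\begin{proof}
Let $W=W_0\oplus\cdots\oplus W_d$ and $x\in N(W)$. Put $x_{-1}=x$ and $x_t=x_{t-1}\cdot(\kappa_tx_{t-1})^{-1}$. By induction, $x_t$ is killed by $\kappa_0,\dots,\kappa_t$, so $x_d=1$. Hence $N(W)$ is generated by the images of the $\kappa_t$. The same is then true of $I/I^2=N^{\mathrm{ab}}\otimes\F_p$. Since $\prod(1-\kappa_t)$ kills each of these images, $I/I^2$ has degree at most $d$. The lemma follows because $I^j/I^{j+1}$ is a quotient of $(I/I^2)^{\otimes j}$.
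\end{proof}

\begin{lem}\label{lem:count}
Let $C$ be a cyclic $p$-group of order $q$, acting on $U=\bigoplus_{t\in C}V$ by permuting the summands. Let $D$ be a functor to $\F_p$-vector spaces of degree less than $q$. If $\Psi\colon D(U)\to\F_p$ is a $C$-invariant linear form and $v\in D(U)$ is fixed by $C$, then $\Psi(v)=\Psi(D(0_U)v)$, where $0_U$ is the zero endomorphism of $U$.
\end{lem}
\begin{proof}
For a subset $B$ of $C$, let
$$e_B=\prod_{t\in B}(1-D(\kappa_t))\prod_{t\notin B}D(\kappa_t).$$
Then $\sum e_B=1$, $e_\emptyset=D(0_U)$, and $e_C=0$. The number $\Psi(e_Bv)$ depends only on the orbit of $B$ under translation. Every subset other than $\emptyset$ and $C$ has an orbit whose size is divisible by $p$.
\end{proof}

\section{The diagonal formula}\label{sec:diag}

In this section and the next, $K$ and $L$ are as in Theorem \ref{thm:main}. Put
$$G(V)=\Alg(K,H(V))\qquad\text{and}\qquad F(V)=\Alg(L,H(V)).$$
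These sets are finite. We use the following results of Lannes \cite{Lannes}; see also \cite[Ch.\,3]{Schwartz}.

\begin{thm}[Lannes]\label{thm:Lannes}
The functor $H(V)\otimes(-)$ on unstable modules has a left adjoint $T_V$. The module $T_VK$ is an unstable algebra, and algebra maps correspond to algebra maps under the adjunction. In degree zero, $T_VK$ is the algebra of functions $G(V)\to\F_p$, and the adjoint of $y\in G(V)$ is evaluation at $y$. In particular, $G(V)$ is a basis of $\Hom_A(K,H(V))$.
\end{thm}

The coproduct of $L$ makes $F$ a group valued functor, with $F(0)=1$. For $x\in F(V)$ and $w\in F(W)$, define
$$x\oplus w=(x\otimes w)\circ\psi\in F(V\oplus W).$$
Its images under the two projections $\pr_1$ and $\pr_2$ are $x$ and $w$.

Choose $d\geqslant 1$ such that $L$ is generated in degrees at most $d$. Then $F$ has degree at most $d$. Indeed, an element of $F(W_0\oplus\cdots\oplus W_d)$ that is killed by all $\kappa_t$ carries the augmentation ideal of $L$ into $\tilde H(W_0)\otimes\cdots\otimes\tilde H(W_d)$. This is zero in degrees at most $d$, so the element is trivial on generators.

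Now fix an $A$-linear map $f\colon K\to L$. For $x\in F(V)$, Theorem \ref{thm:Lannes} gives unique coefficients $c(x,y)\in\F_p$ such that
$$x\circ f=\sum_{y\in G(V)}c(x,y)\,y.$$
By uniqueness, for a linear map $\alpha\colon V\to W$ and any function $\xi\colon G(W)\to\F_p$,
\begin{equation}\label{eq:nat}
\sum_{z\in G(W)}c(\alpha x,z)\,\xi(z)=\sum_{y\in G(V)}c(x,y)\,\xi(\alpha y).
\end{equation}
We think of $c(x,-)$ as a measure on $G(V)$. Both marginals of $c(x\oplus x,-)$ are equal to $c(x,-)$. The key fact is that their joint distribution lies on the diagonal.

\begin{prop}\label{prop:diag}
For $x\in F(V)$ and any functions $\xi,\zeta\colon G(V)\to\F_p$,
$$\sum_{z\in G(V\oplus V)}c(x\oplus x,z)\,\xi(\pr_1z)\,\zeta(\pr_2z)
=\sum_{y\in G(V)}c(x,y)\,\xi(y)\,\zeta(y).$$
\end{prop}
\begin{proof}
Let $a_1,\dots,a_\ell$ be homogeneous generators of $K$. An element $y\in G(V)$ is determined by the coordinates of the classes $y(a_i)$, so $\zeta$ is given by a polynomial in these coordinates. For $z\in G(W)$ and $\alpha\colon W\to V$, the coordinates of $(\alpha z)(a_i)$ are polynomials of degree at most $\deg a_i$ in the matrix entries of $\alpha$. There is therefore an integer $m\geqslant 1$, independent of $W$ and $z$, such that $\alpha\mapsto\zeta(\alpha z)$ is a polynomial function of degree at most $m$. Its differences of order $m+1$ vanish:
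\begin{equation}\label{eq:diff}
\sum_{S\subset\{0,\dots,m\}}(-1)^{|S|}\,\zeta\Big(\big(\alpha+\sum_{i\in S}\alpha_i\big)z\Big)=0
\qquad\text{for all }\alpha,\alpha_0,\dots,\alpha_m\colon W\to V.
\end{equation}

Choose a cyclic $p$-group $C$ of order $q>dm$. Let $U=\bigoplus_{t\in C}V$, with diagonal map $\delta\colon V\to U$, and let $C$ act on $U\oplus V$ through its action on $U$. Write $\pr_t$, for $t\in C$, and $\pr_V$ for the $q+1$ projections $U\oplus V\to V$. Define a function $\Phi\colon F(U\oplus V)\to\F_p$ by
$$\Phi(w)=\sum_{z\in G(U\oplus V)}c(w,z)\,\zeta(\pr_Vz)\prod_{t\in C}\xi(\pr_tz).$$
It is $C$-invariant by \eqref{eq:nat}. Consider the elements
$$x'=(\delta\oplus\id)(x\oplus x)\qquad\text{and}\qquad x''=(\delta,\id)x$$
of $F(U\oplus V)$. Since $\xi^q=\xi$, \eqref{eq:nat} shows that the two sides of the desired formula are $\Phi(x')$ and $\Phi(x'')$.

With $V$ fixed, define a group valued functor $N$ by
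$$N(U')=\Ker\big(F(U'\oplus V)\rtarr F(U')\times F(V)\big).$$
Then $N(0)=1$. Also $N$ has degree at most $d$, as we see by adding $V$ to the summand $U'_0$ in a decomposition $U'=U'_0\oplus\cdots\oplus U'_d$. The elements $x'$ and $x''$ are fixed by $C$, and both project to $(\delta x,x)$. Hence $\nu=(x')^{-1}x''$ is a $C$-fixed element of $N(U)$. Define a $C$-invariant linear form $\Psi$ on $\F_p[N(U)]$ by $\Psi(g)=\Phi(x'g)$ for $g\in N(U)$. We must prove that $\Psi(\nu)=\Psi(1)$.

We claim that $\Psi$ vanishes on $I^{m+1}$. This ideal is spanned by the products $(1-g_0)\cdots(1-g_m)$ with $g_i\in N(U)$. Let $W=U\oplus V\oplus V^{m+1}$. Let $j\colon U\oplus V\to W$ be the inclusion, and let $j_i\colon U\oplus V\to W$ be the identity on $U$ and carry $V$ to the $i$th summand of $V^{m+1}$. For $S\subset\{0,\dots,m\}$, define $\rho_S\colon W\to U\oplus V$ by
$$\rho_S(u,v,v_0,\dots,v_m)=\Big(u,\ v+\sum_{i\in S}v_i\Big).$$
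Then $\rho_Sj=\id$, and $\rho_Sj_i=\id$ if $i\in S$. If $i\notin S$, then $\rho_Sj_i$ is the projection on $U$, which kills $g_i$. Thus the element
$$w=(jx')(j_0g_0)\cdots(j_mg_m)\in F(W)$$
satisfies $\rho_Sw=x'\prod_{i\in S}g_i$, the factors being taken in increasing order. Since $\pr_t\rho_S=\pr_t\rho_\emptyset$ for $t\in C$, \eqref{eq:nat} gives
\begin{align*}
\Psi\big((1-g_0)\cdots(1-g_m)\big)&=\sum_S(-1)^{|S|}\,\Phi(\rho_Sw)\\
&=\sum_{z\in G(W)}c(w,z)\Big(\prod_{t\in C}\xi(\pr_t\rho_\emptyset z)\Big)\sum_S(-1)^{|S|}\,\zeta(\pr_V\rho_Sz).
\end{align*}
The last sum over $S$ is zero by \eqref{eq:diff}, which proves the claim.

Therefore $\Psi$ is a linear form on $D(U)$, where $D=\F_p[N]/I^{m+1}$. By Lemma \ref{lem:group}, $D$ has degree at most $dm<q$. Since $N(0_U)\nu=1$, Lemma \ref{lem:count} gives $\Psi(\nu)=\Psi(1)$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

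We begin with linear independence. Let $\phi_1,\dots,\phi_r$ be distinct algebra maps $K\to L$. Since $L$ is reduced, any two of them are separated by an element of some $F(V)$. Applying $\oplus$ to these elements, we obtain a single $x$ such that the $x\circ\phi_i$ are distinct. They are linearly independent by Theorem \ref{thm:Lannes}, hence so are the $\phi_i$.

To show that our given map $f$ is in the span of the algebra maps, we first cut it into pieces by means of the idempotents of $T_VK$.

\begin{lem}\label{lem:pieces}
For $x\in F(V)$, there are $A$-linear maps $f_{x,y}\colon K\to L$, indexed by $y\in G(V)$, such that $f=\sum_yf_{x,y}$ and, for all $W$ and all $w\in F(W)$,
\begin{equation}\label{eq:piece}
w\circ f_{x,y}=\sum_{\substack{z\in G(V\oplus W)\\ \pr_1z=y}}c(x\oplus w,z)\,\pr_2z.
\end{equation}
\end{lem}
\begin{proof}
Let $e_y\in T_VK$ be the characteristic function of $y$. It has degree zero, so multiplication by it is $A$-linear. For an unstable module $M$ and an $A$-linear map $h\colon K\to H(V)\otimes M$, define $h_y$ by precomposing the adjoint $T_VK\to M$ with multiplication by $e_y$ and taking the adjoint again. This operation is linear in $h$ and natural in $M$, and $\sum h_y=h$. If $M=H(W)$ and $h$ is an algebra map $z\in G(V\oplus W)$, then its adjoint is an algebra map that sends $e_y$ to $e_y(\pr_1z)$. Thus $z_y=z$ if $\pr_1z=y$, and $z_y=0$ otherwise.

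Now take $h=(x\otimes\id)\circ\psi\circ f\colon K\to H(V)\otimes L$ and put $f_{x,y}=(\varepsilon\otimes\id)\circ h_y$, where $\varepsilon$ is the augmentation. These maps sum to $(\varepsilon\otimes\id)\circ h=f$. By naturality,
$$(\id\otimes w)\circ h_y=\big((x\oplus w)\circ f\big)_y=\sum_{\pr_1z=y}c(x\oplus w,z)\,z.$$
Composing with $\varepsilon\otimes\id$ gives \eqref{eq:piece}.
\end{proof}

Let $S(x)$ be the set of those $y\in G(V)$ such that $c(x,y)\neq0$.

\begin{lem}\label{lem:bound}
The size of $S(x)$ is bounded independently of $V$ and $x$.
\end{lem}
\begin{proof}
Take $w=x$ in \eqref{eq:piece} and apply Proposition \ref{prop:diag} to characteristic functions of points. The result is
$$x\circ f_{x,y}=c(x,y)\,y.$$
If $y\in S(x)$, it follows that $y(K)\subset x(L)$. Since $y$ is determined by its values on the generators $a_1,\dots,a_\ell$, there are at most $\prod_i|L^{\deg a_i}|$ such $y$.
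\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $V$ and $x\in F(V)$ such that $S(x)=\{y_1,\dots,y_r\}$ is as large as possible, and let $c_i=c(x,y_i)$. Let $w\in F(W)$ be arbitrary. Since $\pr_1(x\oplus w)=x$, \eqref{eq:nat} shows that each $y_i$ is the image under $\pr_1$ of an element $z_i\in S(x\oplus w)$. By maximality, $S(x\oplus w)=\{z_1,\dots,z_r\}$, and then $c(x\oplus w,z_i)=c_i$. Formula \eqref{eq:piece} becomes
$$w\circ f_{x,y_i}=c_i\pr_2z_i,\qquad\text{and}\qquad w\circ f_{x,y}=0\ \text{ for }y\notin S(x).$$
Put $\phi_i=c_i^{-1}f_{x,y_i}$. Then $w\circ\phi_i$ is an algebra map for every $w$. Since $L$ is reduced, $\phi_i$ is itself an algebra map, and $f_{x,y}=0$ for $y\notin S(x)$. Therefore $f=\sum c_i\phi_i$.
\end{proof}

\section{The proof of Proposition \ref{prop:EM}}\label{sec:EM}

Let $\sF'_n$ be the quotient of $\sF_n$ by the submodule generated by $\beta\iota$. The calculations of Cartan and Serre \cite{Cartan, Serre} show that $L=H^*(X)$ is the free unstable algebra on its module $P$ of primitive elements, and that $P$ is a finite direct sum of the following modules. A factor $K(\Z/p,n)$ contributes $\sF_n$, a factor $K(\Z,n)$ contributes $\sF'_n$, and a factor $K(\Z/p^t,n)$ with $t\geqslant 2$ contributes $\sF'_n\oplus\sF'_{n+1}$. In particular, $L$ is finitely generated.

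Let $J$ be the intersection of the kernels of all algebra maps $L\to H(V)$. If $a\in J$, then $(x\otimes w)\psi(a)=0$ for all such maps $x$ and $w$, so $\psi(a)$ maps to zero in $L/J\otimes L/J$. A non-zero element of least degree in $J$ is therefore primitive. Since $A$-linear maps $P\to H(V)$ extend to algebra maps, it suffices to show that such maps detect all non-zero elements of $P$.

For $n\geqslant2$, the map $\sF'_n\to\sF_{n-1}$ that sends $\iota$ to $\beta\iota$ is injective, since it carries the admissible basis to part of the admissible basis. We are left with $\sF_n$. For $p=2$, it embeds in $H(\F_2^n)$ by sending $\iota$ to the product of the generators \cite{Serre, Schwartz}. For odd $p$, it is spanned by the images of the Milnor basis elements $Q^EP^R$ with $|E|+2|R|\leqslant n$, where $|\cdot|$ denotes the sum of the entries \cite{Kraines}. Let $u_1,\dots,u_{a+b}$ be a basis of $V$, where $a+2b=n$, and send $\iota$ to
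$$u_1\cdots u_a\,\beta u_{a+1}\cdots\beta u_{a+b}.$$
Milnor's formula for the coaction shows that the values of distinct operations $Q^EP^R$ on this class involve disjoint sets of monomials, and that the value is non-zero when $|E|\leqslant a$ and $|R|\leqslant b$. Any non-trivial linear combination is thus detected by taking $b=|R|$ for one of its terms.

\section{The proof of Theorem \ref{thm:split}}\label{sec:split}

Let $X=K(\pi,n)$. We may assume that $\pi$ has no torsion prime to $p$. The unstable algebra $H^*(X)$ is generated by the groups
$$H^n=\Hom(\pi,\F_p)\qquad\text{and}\qquad H^{n+1}=\Ext(\pi,\F_p),$$
which consist of primitive elements and are dual to $\pi/p$ and ${}_p\pi$. Hence $M(\pi)$ acts on $H_*(X)$, and distinct elements act differently. By Theorem \ref{thm:main}, $\F_p[M(\pi)]$ acts faithfully. Each of its elements is induced by a stable map, namely a sum of maps that come from endomorphisms of $\pi$. The following result therefore completes the proof of (i).

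\begin{prop}\label{prop:real}
Let $f$ be a self-map of $\Sigma^\infty X_+$ and write $f^*=\sum c_i\phi_i$, where the $\phi_i$ are distinct algebra maps and the $c_i$ are non-zero. Then each $\phi_i$ is induced by an endomorphism of $\pi$.
\end{prop}

We use the cohomology Bockstein spectral sequence $(E_s,\beta_s)$ of $X$. It is natural for stable maps, and it is a spectral sequence of Hopf algebras \cite{Browder}. If $b$ has even degree, then $b^{p^s}$ survives to $E_{s+1}$. When $p=2$, read $P^i$ as $Sq^{2i}$ in what follows.

\begin{lem}\label{lem:regular}
Let $n\geqslant4$ and let $v$ be a non-zero element of $H^n$ or $H^{n+1}$. Let $\theta=P^1$ if $v$ has even degree and $\theta=P^{p+1}\beta P^1$ if $v$ has odd degree. Then $(\theta v)^{p^s}$ is not a zero divisor in $E_s$.
\end{lem}
\begin{proof}
For some cyclic summand $\pi'$ of $\pi$, the class $v$ restricts to a non-zero multiple of $\iota$ or of its higher Bockstein in $H^*(K(\pi',n))$. Since $n\geqslant 4$, a check of excess shows that $\theta v$ restricts to a non-zero multiple of an even degree Cartan-Serre generator $y$ such that $\beta y$ is also a generator. For such a $y$, the class $y^{p^{s-1}}$ is a polynomial generator of the $s$th term of the Bockstein spectral sequence of $K(\pi',n)$; see \cite[\S5]{Browder} or \cite[\S10]{May}. Thus $(\theta v)^{p^s}$ is a primitive element of infinite height in $E_s$. It generates a polynomial sub Hopf algebra, over which $E_s$ is free \cite[4.4]{MM}.
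\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Let $Z_s\subset H^n$ consist of the classes that survive to $E_s$. All classes of $H^{n+1}$ are permanent cycles; let $B_s$ consist of those that are zero in $E_s$. Then $\beta_s\colon Z_s\to H^{n+1}/B_s$ has kernel $Z_{s+1}$ and image $B_{s+1}/B_s$. We claim that each $\phi_i$ preserves $Z_s$ and $B_s$ and commutes with this map $\beta_s$, for all $s$. If $\pi$ has no element of order $p^2$, this holds because $\phi_i$ commutes with $\beta$. We may therefore assume that $n\geqslant4$.

Suppose inductively that all $\phi_i$ preserve $Z_s$ and $B_s$, as is trivial for $s=1$. Let $a\in Z_s$, let $a'\in H^{n+1}$ represent $\beta_sa$, and put
$$\epsilon_i=\beta_s\phi_i(a)-\phi_i(a')\in E_s^{n+1}.$$
Let $q=p^s$. For any class $b$ of even degree, $\beta_s(b^qa)=b^qa'$. Since $f^*$ commutes with $\beta_s$, we obtain the relation
\begin{equation}\label{eq:ded}
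\sum_l c_l\,\phi_l(b)^q\,\epsilon_l=0\quad\text{in }E_s.
\end{equation}
We now argue as in Dedekind's proof of the independence of characters. Fix $i$. For each $j\neq i$, choose $u_j$ in $H^n$ or $H^{n+1}$ such that $v_j=\phi_i(u_j)-\phi_j(u_j)$ is non-zero. Let $\theta_j$ be the operation that Lemma \ref{lem:regular} assigns to $v_j$, and let $b_j=\theta_ju_j$. Subtract $\phi_j(b_j)^q$ times the relation for $b$ from the relation for $bb_j$. This multiplies the $l$th term of \eqref{eq:ded} by $(\phi_l(b_j)-\phi_j(b_j))^q$ and so removes the $j$th term. Doing this for each $j\neq i$ in turn and then setting $b=1$, we find that
$$c_i\,\epsilon_i\prod_{j\neq i}(\theta_jv_j)^q=0.$$
By Lemma \ref{lem:regular}, $\epsilon_i=0$. Thus $\phi_i$ commutes with $\beta_s$ and so preserves $Z_{s+1}$ and $B_{s+1}$. This proves the claim.

Write $\pi=\bigoplus_{1\leqslant t\leqslant\infty}\pi_t$, where $\pi_t$ is free over $\Z/p^t$ for finite $t$ and $\pi_\infty$ is free abelian. With $D_t=\Hom(\pi_t,\F_p)$, we can identify
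$$H^n=\bigoplus_{t\leqslant\infty}D_t,\quad H^{n+1}=\bigoplus_{t<\infty}D_t,\quad
Z_s=\bigoplus_{t\geqslant s}D_t,\quad B_s=\bigoplus_{t<s}D_t,$$
in such a way that $\beta_s$ is the identity on $D_s$. By the claim, $\phi_i$ has components $D_t\to D_{t'}$ only for $t'\geqslant t$ on $H^n$ and only for $t'\leqslant t$ on $H^{n+1}$, and the two diagonal components agree when $t$ is finite. A homomorphism $\pi_{t'}\to\pi_t$ can be chosen to induce any given component on $H^n$ and zero on $H^{n+1}$ if $t'>t$. The reverse is true if $t'<t<\infty$. If $t'=t$, it can be chosen to induce any given diagonal component. The sum of these homomorphisms induces $\phi_i$ on the generators of $H^*(X)$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}(ii)]
We use telescopes, as in \cite{HK}. Let $R=\F_p[M(\pi)]$ and write $1=\sum e_i$ as a sum of primitive orthogonal idempotents. Realize $e_i$ by a self-map of $\Sigma^\infty X_+$ and let $Y_i$ be the completion of its telescope. Then $H_*(Y_i)=e_iH_*(X)$, which is non-zero. The map $\Sigma^\infty X_+\to\bigvee Y_i$ is a homology isomorphism and hence an equivalence.

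By (i), the homomorphisms induced by maps $Y_i\to Y_j$ are exactly the elements of $e_jRe_i$. The finite ring $e_iRe_i$ is local, so each of its elements is nilpotent or a unit. A self-map of $Y_i$ that is an isomorphism on the lowest homotopy group is not nilpotent in homology, so it is an equivalence. Thus $Y_i$ is atomic. Moreover, $Y_i\simeq Y_j$ if and only if the projective modules $Re_i$ and $Re_j$ are isomorphic. The indecomposable projective modules correspond to the simple modules $S$, and the projective cover of $S$ occurs $\dim_{\End(S)}S$ times in $R$.
\end{proof}

\section{Cores of the spectrum $MSU$}\label{sec:MSU}

Here spectra are $2$-local CW spectra of finite type, and $Y_i$ denotes the $i$-skeleton of $Y$. Recall from \cite{HKM, BM} that a spectrum $Y$ with $Y_0=S^0$ is \emph{nuclear} if, for each $i$, the attaching maps of its $(i+1)$-cells form a minimal generating set of the submodule of $\pi_i(Y_i)$ that they generate. A \emph{core} of $MSU$ is a nuclear $Y$ with a map $Y\to MSU$ that is an isomorphism on $\pi_0$ and a monomorphism on all homotopy groups.

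We need two known facts. First, $BoP$ is a wedge summand of $MSU$ that carries the bottom cell, it has a nuclear model $B$ with cells only in even dimensions, and $\pi_{8k+1}(B)=\Z/2$ for $k\geqslant0$; see \cite{Pengelley} and \cite[1.17, \S7]{BM}. Let $j\colon B\to MSU$ be the inclusion. Second, $\pi_{8k+1}(MSU)=\eta\cdot\pi_{8k}(MSU)$ is an $\F_2$-vector space whose dimension is the number of partitions of $k$ \cite{CF}.

\begin{prop}\label{prop:core}
For each $k\geqslant2$, there is a core $Y(k)$ of $MSU$ such that $\pi_i(Y(k))\cong\pi_i(BoP)$ for $i<8k$ and $\pi_{8k+1}(Y(k))$ has order at least $4$.
\end{prop}
\begin{proof}
Let $n=8k$. On the Thom class $\tau$ of $MSU$, the Adem relations give
$$Sq^2Sq^n\tau=Sq^{n+2}\tau=c_{4k+1}\tau\neq0.$$
Since $\tau$ pulls back from $B$ along the retraction, $Sq^2\colon H^n(B)\to H^{n+2}(B)$ is non-zero. Hence there is an $(n+2)$-cell, with attaching map $\alpha\colon S^{n+1}\to B_n$, and a collapse $\gamma\colon B_n\to S^n$ onto one $n$-cell, such that $\gamma\alpha=\eta$.

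Since $k\geqslant2$, we can choose $w\in\pi_n(MSU)$ such that $\eta w$ is not in $j_*\pi_{n+1}(B)$. Define
$$g=j|_{B_n}+w\circ\gamma\colon B_n\rtarr MSU.$$
This map agrees with $j$ on $B_{n-1}$, so it is an isomorphism on $\pi_0$ and a monomorphism on $\pi_i$ for $i<n$. We have $g\alpha=\eta w$. As $B_n=B_{n+1}$, the generator of $\pi_{n+1}(B)$ lifts to a class $\mu\in\pi_{n+1}(B_n)$, and $g\mu$ is either $j\mu$ or $j\mu+\eta w$. Thus the image of $g_*$ in $\pi_{n+1}(MSU)$ has order at least $4$.

We finish by the construction of Priddy \cite{Priddy} and \cite[1.6]{HKM}, starting from $Y_n=B_n$. Given $g\colon Y_i\to MSU$ with $i\geqslant n$, form $Y_{i+1}$ by attaching cells along a minimal generating set of the kernel of $g_*$ on $\pi_i$, and extend $g$ over them. The union $Y(k)$ is a core. Its $n$-skeleton is $B_n$, which gives both statements about its homotopy groups.
\end{proof}

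\begin{proof}[Proof of Theorem \ref{thm:MSU}]
If $2\leqslant k<k'$, then $\pi_{8k+1}(Y(k'))$ and $\pi_{8k+1}(BoP)$ have order $2$, while $\pi_{8k+1}(Y(k))$ does not. The cores $Y(k)$ are therefore inequivalent to each other and to $BoP$.
\end{proof}

\end{document}
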